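\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=black,anchorcolor=black,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\textbf{A short proof of Li's theorem on toric log-K-stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \vspace*{-30pt}
\begin{abstract}
\noindent ABSTRACT: We give a short proof that, on a toric Fano manifold with a general anticanonical divisor, log-K-stability along the torus ends exactly at the greatest Ricci lower bound. The formula for that bound is not assumed. The proof rests on a pointwise estimate of the volume form along the continuity path by the log-Futaki invariant.
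\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$, and let $\omega\in c_1(X)$ be a K\"ahler metric. Its Ricci potential $h_\omega$ is determined by
\[
Ric(\omega)-\omega=\ddb h_\omega,\qquad \int_Xe^{h_\omega}\omega^n=\int_X\omega^n .
\]
Aubin's approach to K\"ahler-Einstein metrics is to look for K\"ahler potentials $\phi$ with
\begin{equation}
\Big(\omega+\ddb\phi\Big)^n=e^{h_\omega-t\phi}\omega^n. \tag*{$(*)_t$}\label{CMA}
\end{equation}
Write $R(X)$ for the supremum of the $t\in[0,1]$ for which a solution exists. We use the following standard facts, which hold on every Fano manifold.

\begin{prop}\label{std}
\begin{enumerate}
\item[(a)] {\rm(\cite{S09})} $R(X)$ is positive and does not depend on $\omega$.
\item[(b)] {\rm(\cite{BM}, \cite{S09})} For $0<t<R(X)$, equation \ref{CMA} has exactly one solution $\phi_t$.
\item[(c)] {\rm(\cite{Aub}, \cite{Yau}; see \cite{T})} If $R(X)<1$, then $\sup_{0<t<R(X)}\|\phi_t\|_{C^0}=\infty$.
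\end{enumerate}
\end{prop}

Part (c) is the usual continuity argument: a $C^0$ bound would give a solution at $t=R(X)$, and solvability is an open condition for $t<1$.

Donaldson \cite{D11} proposed a second path, made of K\"ahler-Einstein metrics with cone angle $2\pi\beta$ along a smooth divisor $Y\in|-K_X|$. He conjectured that it also ends at $R(X)$. As evidence, Li proved the following theorem. Here $(X,\beta Y)$ stands for $X$ with cone angle $2\pi\beta$ along $Y$, that is, with boundary $(1-\beta)Y$. As in \cite{Li11}, the variety is smooth, which the definition of $R(X)$ requires.

\begin{thm}[{\cite[Theorem 1]{Li11}}]\label{main}
Let $X$ be a toric Fano manifold with torus $(\C^*)^n$, and let $Y\in|-K_X|$ be general.
\begin{enumerate}
\item If $\beta<R(X)$, then $(X,\beta Y)$ is log-K-stable along every 1-parameter subgroup of $(\C^*)^n$.
\item If $\beta=R(X)$, then $(X,\beta Y)$ is semi-log-K-stable along every such subgroup, and the log-Futaki invariant of some nontrivial one is zero.
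\item If $\beta>R(X)$, then $(X,\beta Y)$ is not log-K-stable.
\end{enumerate}
\end{thm}

The conjecture itself was later disproved by Sz\'ekelyhidi \cite{S12}, using tori for which $Y$ is in special position.

Li's proof compares a formula for the log-Futaki invariant with a formula for $R(X)$. The first is a short computation. The difficulty lies in the second, which is quoted from \cite{Li09}. Its proof there follows Wang and Zhu \cite{WZ}. It uses John's ellipsoid and the Monge-Amp\`ere comparison principle to control the sublevel sets of a convex potential, then a Harnack inequality, and finally an analysis of how the minimum point of the potential escapes to infinity. Berman and Berndtsson \cite{BB} gave a variational proof, which also covers singular varieties. It needs a coercivity inequality, a differentiability theorem for the energy of convex envelopes, and regularity theory for weak solutions. A third route combines the toric formula for the $\delta$-invariant \cite{BJ} with the general theorem $R(X)=\min\{\delta(X),1\}$ of \cite{BBJ}, \cite{CRZ}.

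In this note we prove Theorem \ref{main} without these tools and without assuming the formula for $R(X)$. Let $\triangle$ be the polytope of $X$, and let $u_t$ be the convex function on $\R^n$ that represents the solution of \ref{CMA}. Regard the log-Futaki invariant $F_t$ at angle $2\pi t$ as a function on the same $\R^n$. We show that
\begin{equation}\label{slogan}
\det D^2u_t(x)\le C\exp\big(F_t(x)/Vol(\triangle)\big)\qquad\text{for all }x\in\R^n,
\end{equation}
with $C$ independent of $t$. The proof is to add two tangent plane inequalities and integrate. Stability says that $F_t$ is negative, so the right side decays exponentially, and Morrey's inequality then gives the $C^0$ bound. The minimum point of the potential plays no role.

Several ingredients come from earlier work. The log-Futaki formula is Li's, and we derive it from his restriction sequence and the lattice point count of \cite{D02}. The real form of \ref{CMA} and the identity behind the upper bound for $R(X)$ are from \cite{WZ} and \cite{Li09}. The use of a Sobolev inequality on the polytope goes back to \cite{WZ} and \cite[Section 3.3]{D08}. Integrating tangent planes against a log-concave measure is a familiar device in convexity; compare Fradelizi's inequality \cite{Fr} and \cite[Section 2]{CK}. What we add is \eqref{slogan}, which we have not found in the literature.

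\section{Log-K-stability}

We keep the definitions and signs of \cite{Li11}. Consider a test configuration of $(X,Y,K_X^{-1})$ with central fibre $(X_0,Y_0,L_0)$. Let $d_k$ and $w_k$ be the dimension and the total $\C^*$-weight of $H^0(X_0,L_0^k)$, and let $\tilde d_k$ and $\tilde w_k$ be those of $H^0(Y_0,L_0^k)$. For large $k$,
\begin{align*}
d_k&=b_0k^n+b_1k^{n-1}+O(k^{n-2}), & \tilde d_k&=\tilde b_0k^{n-1}+O(k^{n-2}),\\
w_k&=a_0k^{n+1}+a_1k^{n}+O(k^{n-1}), & \tilde w_k&=\tilde a_0k^{n}+O(k^{n-1}).
\end{align*}
The log-Futaki invariant at angle $2\pi\beta$ is
\begin{equation}\label{logfut}
F_\beta=\frac{2(a_1b_0-a_0b_1)}{b_0}+(1-\beta)\Big(\frac{\tilde b_0}{b_0}a_0-\tilde a_0\Big).
\end{equation}

\begin{defn}
The pair $(X,\beta Y)$ is semi-log-K-stable along the test configuration if $F_\beta\le0$. It is log-K-stable along it if, in addition, $F_\beta=0$ exactly when the configuration is a product. A log-K-stable pair is log-K-stable along all test configurations.
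\end{defn}

\section{Toric Fano case}

From now on $X$ is the toric Fano manifold of a reflexive polytope
\[
\triangle=\{y\in\R^n:\ \langle y,\nu_j\rangle\le1,\ j=1,\dots,m\},
\]
where the $\nu_j\in\Z^n$ are the primitive outward normals of the facets (see \cite{Oda}). Let $V$ be its volume, $P_c$ its barycenter and $N$ the number of its lattice points. Put
\[
W(x)=\max_{y\in\triangle}\langle y,x\rangle,\qquad f_\beta(x)=\beta\langle P_c,x\rangle+(1-\beta)W(x).
\]

\subsection{Log-Futaki invariant of a 1-parameter subgroup}

The monomials $z^p$ with $p\in k\triangle\cap\Z^n$ form a basis of $H^0(X,K_X^{-k})$. The subgroup given by $\lambda\in\Z^n$ acts by $\lambda(\tau)\cdot z^p=\tau^{-\langle p,\lambda\rangle}z^p$. Let $s=\sum_{p\in\triangle\cap\Z^n}c_pz^p$ define $Y$. Since $Y$ is general, it is smooth and $c_p\ne0$ at each vertex $p$. Hence
\[
\lim_{\tau\to0}\tau^{W(\lambda)}\lambda(\tau)\cdot s=s_0:=\sum_{\langle p,\lambda\rangle=W(\lambda)}c_pz^p\ne0 .
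\]
So the test configuration of $\lambda$ has $X_0=X$ and $Y_0=\{s_0=0\}$, and $s_0$ has weight $-W(\lambda)$.

\begin{prop}\label{fut}
The log-Futaki invariant of $\lambda$ is $F_\beta(\lambda)=-Vf_\beta(\lambda)$.
\end{prop}

\begin{proof}
Let $q$ be a homogeneous polynomial of degree $d\le1$. The standard expansion of lattice sums \cite{D02} reads
\[
\sum_{p\in k\triangle\cap\Z^n}q(p)=k^{n+d}\int_\triangle q\,dy+\frac{k^{n+d-1}}2\int_{\partial\triangle}q\,d\sigma+O(k^{n+d-2}),
\]
where $d\sigma$ on the $j$-th facet is Euclidean measure divided by $|\nu_j|$. The divergence theorem for the vector field $q(y)y$ gives $\int_{\partial\triangle}q\,d\sigma=(n+d)\int_\triangle q\,dy$. Taking $q=1$ and $q=-\langle\cdot,\lambda\rangle$, we get
\[
b_0=V,\qquad 2b_1=nb_0,\qquad a_0=-V\langle P_c,\lambda\rangle,\qquad 2a_1=(n+1)a_0 .
\]
For large $k$ we have $H^0(Y_0,K_X^{-k})=H^0(X,K_X^{-k})/s_0H^0(X,K_X^{-(k-1)})$. Thus $\tilde d_k=d_k-d_{k-1}$ and $\tilde w_k=w_k-w_{k-1}+W(\lambda)d_{k-1}$, so
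\[
\tilde b_0=nb_0,\qquad \tilde a_0=(n+1)a_0+VW(\lambda).
\]
Now \eqref{logfut} equals $a_0-(1-\beta)(a_0+VW(\lambda))=-Vf_\beta(\lambda)$.
\end{proof}

\begin{rem}\label{prod}
Only $\lambda=0$ gives a product configuration, because $Y_0$ is singular when $\lambda\ne0$. To see this, take a vertex $v$ that minimizes $\langle\cdot,\lambda\rangle$, with primitive edge vectors $e_1,\dots,e_n$. Then $\langle e_i,\lambda\rangle\ge0$, and $v=-\sum e_i$ by reflexivity. So $\langle p,\lambda\rangle\le0<W(\lambda)$ for $p=v$ and for $p=v+e_i$. Hence $s_0$ has no constant or linear term in the affine chart at $v$.
\end{rem}

We next find where $f_\beta$ changes sign. Define
\[
\beta_0=\min_j\frac1{1-\langle P_c,\nu_j\rangle},
\]
and let $\nu$ be a normal $\nu_j$ that attains the minimum. All the denominators are positive, since $P_c$ is an interior point. One of them is at least $1$, since the $\nu_j$ positively span $\R^n$. So $0<\beta_0\le1$.

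\begin{lem}\label{sign}
We have $f_\beta(\nu)=1-\beta/\beta_0$ for all $\beta$. There is $\kappa>0$ such that $f_\beta(x)\ge\kappa(\beta_0-\beta)|x|$ for all $\beta\le\beta_0$ and $x\in\R^n$.
\end{lem}

\begin{proof}
Since $W(\nu_j)=1$, we have $f_\beta(\nu_j)=1-\beta(1-\langle P_c,\nu_j\rangle)$. This gives the first claim, and also $f_{\beta_0}(\nu_j)\ge0$ for all $j$. The function $f_{\beta_0}$ is linear on each cone of the normal fan, and these cones are spanned by the $\nu_j$. So $f_{\beta_0}\ge0$ everywhere. Finally,
\[
f_\beta(x)-f_{\beta_0}(x)=(\beta_0-\beta)\big(W(x)-\langle P_c,x\rangle\big)\ge(\beta_0-\beta)\kappa|x|,
\]
where $\kappa$ is the distance from $P_c$ to $\partial\triangle$.
\end{proof}

\subsection{The pointwise estimate}

On the open orbit put $x_i=\log|z_i|^2$. By Proposition \ref{std}(a) we may take for $\omega$ the Fubini-Study metric of the anticanonical embedding, with potential
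\[
u_0(x)=\log\sum_{p\in\triangle\cap\Z^n}e^{\langle p,x\rangle}.
\]
Note that $W\le u_0\le W+\log N$ and $u_0(0)=\log N$. The section $z^0=z_1\partial_{z_1}\wedge\dots\wedge z_n\partial_{z_n}$ of $K_X^{-1}$ has squared Fubini-Study norm $e^{-u_0}$. So $e^{-u_0}\prod_i\sqrt{-1}\,dz_i\wedge d\bar z_i/|z_i|^2$ extends to a smooth volume form on $X$ with Ricci form $\omega$. It is therefore a constant multiple of $e^{h_\omega}\omega^n$.

Fix $0<t<R(X)$. By uniqueness, $\phi_t$ is $(S^1)^n$-invariant, so it is a bounded smooth function of $x$. Put
\[
u=u_0+\phi_t,\qquad \psi=u_0+t\phi_t=tu+(1-t)u_0 .
\]
Each of $u_0$, $u$, $\psi$ has positive definite Hessian and differs from $W$ by a bounded function. So its gradient is a diffeomorphism from $\R^n$ onto the interior $\triangle^\circ$. Equation \ref{CMA} becomes
\begin{equation}\label{RMA}
\det D^2u=Ae^{-\psi},\qquad A=V\Big/\int_{\R^n}e^{-u_0}dx,
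\end{equation}
where the value of $A$ comes from the normalization of $h_\omega$.

Let $d\mu=V^{-1}\det D^2u\,dx=V^{-1}Ae^{-\psi}dx$. The substitution $y=Du(x)$ shows that $\mu$ is a probability measure, and that
\begin{equation}\label{push}
\int_{\R^n}e^{-\psi}dx=\int_{\R^n}e^{-u_0}dx,\qquad \int Du\,d\mu=P_c .
\end{equation}
Since $D\psi$ is bounded and $e^{-\psi}$ decays exponentially, integration by parts gives
\begin{equation}\label{parts}
\int D\psi\,d\mu=0,\qquad \int\langle D\psi(x),x\rangle\,d\mu(x)=n .
\end{equation}

By \eqref{RMA} and Proposition \ref{fut}, the next statement is \eqref{slogan} with $C=ANe^n$.

\begin{prop}\label{key}
For all $\xi\in\R^n$ we have $\psi(\xi)\ge f_t(\xi)-n-\log N$.
\end{prop}

\begin{proof}
First, $\psi\ge0$. Indeed $D\psi$ takes values in $\triangle$, so
\[
\psi(x+\xi)\le\psi(x)+W(\xi)\le\psi(x)+u_0(\xi).
\]
Integrating in $\xi$ gives $\int e^{-\psi}\ge e^{-\psi(x)}\int e^{-u_0}$, and the two integrals are equal by \eqref{push}.

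Now evaluate the tangent plane of $u$ at $x$ at the point $\xi$, and the tangent plane of $u_0$ at $x$ at the origin:
\[
u(\xi)\ge u(x)+\langle Du(x),\xi-x\rangle,\qquad \log N\ge u_0(x)-\langle Du_0(x),x\rangle .
\]
Adding these with weights $t$ and $1-t$, we get
\[
tu(\xi)+(1-t)\log N\ \ge\ \psi(x)-\langle D\psi(x),x\rangle+t\langle Du(x),\xi\rangle .
\]
Drop $\psi(x)\ge0$ and integrate against $d\mu(x)$. By \eqref{push} and \eqref{parts},
\[
tu(\xi)+(1-t)\log N\ \ge\ -n+t\langle P_c,\xi\rangle .
\]
It remains to add $(1-t)u_0(\xi)\ge(1-t)W(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $R(X)=\beta_0$. For $0<t<R(X)$, \eqref{push} and \eqref{parts} give
\[
0=\int\langle D\psi,\nu\rangle\,d\mu=t\langle P_c,\nu\rangle+(1-t)\int\langle Du_0,\nu\rangle\,d\mu\le f_t(\nu)=1-t/\beta_0 .
\]
Hence $R(X)\le\beta_0$.

Suppose that $R(X)<\beta_0$, so that in particular $R(X)<1$. Put $\epsilon=\kappa(\beta_0-R(X))>0$. By Lemma \ref{sign}, $f_t(x)\ge\epsilon|x|$ for all $0<t<R(X)$. The Legendre transform $u^*$ of $u$ is smooth on $\triangle^\circ$, and $Du^*$ is the inverse of $Du$. So by \eqref{RMA} and Proposition \ref{key},
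\[
\int_{\triangle^\circ}|Du^*|^{n+1}dy=\int_{\R^n}|x|^{n+1}\det D^2u\,dx\le ANe^n\int_{\R^n}|x|^{n+1}e^{-\epsilon|x|}dx .
\]
Morrey's inequality on the bounded convex domain $\triangle^\circ$ \cite[Lemmas 7.12 and 7.16]{GT} states that $\osc u^*\le C_\triangle\|Du^*\|_{L^{n+1}}$. Thus $\osc u^*$ is bounded independently of $t$. From $u(x)=\sup_{y\in\triangle^\circ}(\langle x,y\rangle-u^*(y))$ we get
\[
-\sup u^*\le u-W\le-\inf u^*,\qquad\text{so}\qquad \osc\phi_t\le\osc u^*+\log N .
\]
Also $\phi_t$ vanishes somewhere, by the first identity in \eqref{push}. So $\|\phi_t\|_{C^0}$ is bounded independently of $t$. This contradicts Proposition \ref{std}(c), and hence $R(X)=\beta_0$.

The three statements now follow from Proposition \ref{fut} and Lemma \ref{sign}.
\begin{itemize}
\item If $\beta<R(X)$, then $F_\beta(\lambda)<0$ for all $\lambda\ne0$. By Remark \ref{prod}, $F_\beta$ vanishes exactly on the product configuration $\lambda=0$.
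\item If $\beta=R(X)$, then $F_\beta(\lambda)\le0$ for all $\lambda$, and $F_\beta(\nu)=0$ for the nonzero lattice vector $\nu$.
\item If $\beta>R(X)$, then $F_\beta(\nu)=V(\beta/R(X)-1)>0$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The proof also recovers the formula of \cite{Li09}. If $P_c$ is the origin $O$, then $\beta_0=1$. Otherwise the ray from $P_c$ through $O$ leaves $\triangle$ at $Q=P_c/\langle P_c,\nu\rangle$, and $\beta_0=|OQ|/|P_cQ|$.
\end{rem}

\subsection{Examples}

The two surfaces treated in \cite{Li11} give a check on the formulas.
\begin{enumerate}
\item For $Bl_p\mathbb{P}^2$, take the vertices $(-1,0)$, $(0,-1)$, $(2,-1)$, $(-1,2)$. Then $V=4$, $P_c=(\frac1{12},\frac1{12})$ and $\nu=(-1,-1)$. So $R(X)=\frac67$ and $F_\beta(\nu)=\frac{14}3\beta-4$.
\item For $Bl_{p,q}\mathbb{P}^2$, take the vertices $(-1,-1)$, $(1,-1)$, $(1,0)$, $(0,1)$, $(-1,1)$. Then $V=\frac72$, $P_c=(-\frac2{21},-\frac2{21})$ and $\nu=(1,1)$. So $R(X)=\frac{21}{25}$ and $F_\beta(\nu)=\frac{25}6\beta-\frac72$.
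\end{enumerate}

\end{document}
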